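\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\wg}{\widehat{\mathfrak g}}
\newcommand{\wsl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\vac}{\mathbf 1}
\newcommand{\M}{M^{(n)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of rationality for the commutant of $L_{\wsl}(n+1,0)$ in $L_{\wsl}(1,0)^{\otimes(n+1)}$}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Jiang and Lin that the commutant of $L_{\wsl}(n+1,0)$ in $L_{\wsl}(1,0)^{\otimes(n+1)}$, $n\geq1$, is rational and has $2^{n-1}(n+2)$ irreducible modules, all given by the coset construction. The proof studies the vectors which are primary for all the standard Ising vectors at once. It uses no tensor categories, no extension groups and no earlier result on the generators or the modules of the commutant.

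MSC: 17B69
\end{abstract}

\section{Introduction}

Goddard, Kent and Olive \cite{GKO} realized the unitary discrete series of the Virasoro algebra on the multiplicity spaces in tensor products of integrable $\wsl$-modules. In the language of \cite{FZ}, such multiplicity spaces are modules for a commutant vertex operator algebra. Two basic questions about any commutant are whether it is rational and whether the multiplicity spaces account for all of its irreducible modules.

For $n\geq1$, let $\M$ be the commutant of the diagonal subalgebra $L_{\wsl}(n+1,0)$ in $L_{\wsl}(1,0)^{\otimes(n+1)}$. Lam and Sakuma \cite{LS}, building on \cite{LY}, showed that $\M$ is generated by Ising vectors $\omega^{ij}$, $0\leq i<j\leq n$, and that the multiplicity spaces are irreducible. They found the isomorphisms among these modules and conjectured that there are no other irreducible modules. Jiang and Lin \cite{JL1} proved the conjecture, which gives $2^{n-1}(n+2)$ irreducible modules, and proved that $\M$ is rational. Besides \cite{LS}, their proof needs the representation theory of $M^{(2)}$ \cite{CL} and of $M^{(3)}\cong V^+_{\sqrt2A_2}$ \cite{ADL}, \cite{DJL}, a long commutator computation for a spanning set (later generalized in \cite{JLY}), and a case analysis of extension groups with an induction on $n$.

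General theory now offers other routes. One can identify $\M$ with the parafermion algebra $K(\mathfrak{sl}_{n+1},2)$ \cite{La}, \cite{JL2} and apply \cite{DR}, \cite{ADJR}, which depend on the regularity of cyclic orbifolds \cite{CM}. Rationality also follows from the theory of conformal extensions \cite{HKL}, \cite{CMSY}, or from the recent positivity criterion \cite[Theorem 3.1]{DJX}; the classification can then be obtained from \cite{KM} and \cite{LS}. These theorems apply much more widely than our argument does, but they rest on the construction of vertex tensor categories, on rigidity theorems and on modular invariance.

The purpose of this paper is to prove the classification (Theorem \ref{class}) and the rationality (Theorem \ref{rat}) directly. We assume only the Goddard--Kent--Olive decomposition, the modules and fusion rules of the Virasoro discrete series, and the first facts about Zhu algebras and Specht modules. The results of \cite{LS} mentioned above are recovered on the way.

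The idea is to work not with the lowest weight space of a module $W$, but with the space $\Omega(W)$ of all vectors killed by the positive modes of every $\omega^{ij}$. This space can be studied before generators of $\M$ are known. The Virasoro fusion rules split each module into summands that we call pure. For a pure module, $\Omega(W)$ carries an action of a product of two symmetric groups. The fact that $8$, $57$ and $41$ are not squares leaves exactly as many possible irreducible constituents as there are coset modules. By counting, $\Omega(W)$ is isotypic, and so lies in a single weight. This one statement does all the remaining work. For $W=\M$ it gives the spanning set, by taking an orthogonal complement. For submodules and quotients of a pure module it then gives complete reducibility.

Several ingredients are borrowed. The involutions we use are Miyamoto's \cite{Mi}, and the symmetric group action on $\M$ appears in \cite{LS}. From \cite{JL1} come the description of lowest weight spaces by two-row partitions and by the positions of the eigenvalue $\frac1{16}$, the use of the last Virasoro factor to separate modules, and the passage from the spanning set to generators of the Zhu algebra. Matsuo \cite{Ma} already excluded a configuration of Ising vectors by producing the impossible weight $\frac7{10}$ at central charge $\frac7{10}$. Positivity of the Hermitian form is used to prove $C_2$-cofiniteness in \cite{DW} and \cite{DJX}. What is added here is the determination of the whole of $\Omega(W)$ by counting (Proposition \ref{key}), and its use in place of the computations and the structure theory listed above.

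Section 2 states the results we quote. In Section 3 we describe the Virasoro vectors of $\M$ and split modules into pure ones. In Section 4 we determine $\Omega(W)$ and generators of the Zhu algebra. The two main theorems are proved in Section 5.

\section{Preliminaries}

We use the standard terminology of \cite{LL}, \cite{DLM}. The word \emph{module} means weak module. A vertex operator algebra is \emph{regular} if each module is a direct sum of irreducible ordinary modules. A regular vertex operator algebra is rational, and a tensor product of regular ones is regular \cite{DLM}. For a vector $e$ of weight two we write $L^e(p)=e_{p+1}$. We say that two vectors \emph{commute} if all their modes do. All congruences are modulo $2$.

For $m\geq1$, $0\leq a\leq m$ and $0\leq b\leq m+1$, let $U_m(a,b)$ be the irreducible Virasoro module $L(c_m,h)$ with
\begin{equation}\label{kac}
c_m=1-\frac6{(m+2)(m+3)},\qquad
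h=\frac{[(a+1)(m+3)-(b+1)(m+2)]^2-1}{4(m+2)(m+3)}.
\end{equation}
The only isomorphisms among these modules are $U_m(a,b)\cong U_m(m-a,m+1-b)$. Set
$$a\star_m a'=\{|a-a'|,\ |a-a'|+2,\ \dots,\ \min(a+a',\,2m-a-a')\}.$$

\begin{theorem}[\cite{W}, \cite{DLM}]\label{vir}
The vertex operator algebra $L(c_m,0)$ is regular. Its irreducible modules are the $U_m(a,b)$, and its fusion rules are
$$U_m(a,b)\times U_m(a',b')=\sum_{a''\in a\star_ma'}\ \sum_{b''\in b\star_{m+1}b'}U_m(a'',b'').$$
\end{theorem}

The substitution $(a,b)\mapsto(m-a,m+1-b)$ changes the parity of $a-b$. So each irreducible module is $U_m(a,b)$ for exactly one pair with $a\equiv b$, and we call this $b$ its \emph{label}. For $m=1$ the labels $0,1,2$ belong to the lowest weights $0,\frac1{16},\frac12$, in this order.

Let $A$ be a vertex operator algebra with Virasoro vector $\omega$, and let $e\in A_2$ be the Virasoro vector of a subalgebra isomorphic to $L(c_m,0)$. Each $A$-module decomposes as $W=\bigoplus_bW_e[b]$, where $W_e[b]$ is the sum of the irreducible $L(c_m,0)$-submodules of label $b$. The $b$ with $W_e[b]\neq0$ are the \emph{$e$-labels} of $W$. A vector is \emph{$e$-primary} if it is killed by all $L^e(p)$, $p>0$. Such a vector is a sum of lowest weight vectors of irreducible $L(c_m,0)$-submodules. Together with (\ref{kac}) this gives the following lemma.

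\begin{lem}\label{square}
If $0\neq w\in W$ is $e$-primary and $L^e(0)w=hw$, then $L(c_m,h)$ occurs in $W$, and $4(m+2)(m+3)h+1$ is the square of an integer.
\end{lem}

The next lemma is the usual way of applying fusion rules (cf.\ \cite{Mi}).

\begin{lem}\label{select}
Suppose that $\omega-e$ commutes with $e$ and that $L(0)$ is semisimple on $W$. Then for $u\in A_e[b]$ and $p\in\Z$,
$$u_pW_e[b']\subseteq\bigoplus_{b''\in b\star_{m+1}b'}W_e[b''].$$
\end{lem}

\begin{proof}
The operator $L(0)-L^e(0)$ is semisimple and commutes with the modes of $e$. Hence $A$ and $W$ are direct sums of irreducible $L(c_m,0)$-modules on each of which it is a scalar. Take summands $X\subseteq A$ and $X',X''\subseteq W$, with scalars $d,d',d''$, and let $\pi$ be the projection onto $X''$. The map $\mathcal Y(u,z)=z^{d+d'-d''}\pi Y_W(u,z)|_{X'}$, $u\in X$, inherits the truncation property and the Jacobi identity for $L(c_m,0)$. Moreover
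$$z\frac d{dz}\mathcal Y(u,z)=[L^e(0),\mathcal Y(u,z)]-\mathcal Y(L^e(0)u,z)=z\,\mathcal Y(L^e(-1)u,z),$$
by the $L(0)$-grading and the commutator formula respectively. So $\mathcal Y$ is an intertwining operator, and Theorem \ref{vir} applies. In that theorem $a\equiv b$ and $a'\equiv b'$ imply $a''\equiv b''$, so $b''$ is the label of $U_m(a'',b'')$.
\end{proof}

Let $\g=\mathfrak{sl}_2(\C)$, and let $L_{\wg}(m,a)$, $0\leq a\leq m$, be the integrable irreducible highest weight $\wg$-modules of level $m$. Each has a positive definite Hermitian form for which $x(-p)$ is the adjoint of $x(p)$ whenever $x\in\g$ is a Hermitian matrix \cite{KR}.

\begin{theorem}[\cite{GKO}; see also \cite{KR}]\label{gko}
Let $\epsilon\in\{0,1\}$. On $L_{\wg}(m,a)\otimes L_{\wg}(1,\epsilon)$, the sum of the Sugawara fields of the two factors minus the Sugawara field of the diagonal action is a Virasoro field commuting with the diagonal action. Under these two actions,
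$$L_{\wg}(m,a)\otimes L_{\wg}(1,\epsilon)\cong\bigoplus_{0\leq b\leq m+1,\ b\equiv a+\epsilon}U_m(a,b)\otimes L_{\wg}(m+1,b).$$
\end{theorem}

We next recall two facts from \cite{Z}. Write $[u]$ for the image of $u\in A$ in the Zhu algebra. First, for $e\in A_2$, $u\in A$ and $p\geq1$,
\begin{equation}\label{zhu}
\begin{split}
[e]*[u]&=[(L^e(-2)+2L^e(-1)+L^e(0))u],\\
[u]*[e]&=[(L^e(-2)+L^e(-1))u],\\
0&=[(L^e(-p-2)+2L^e(-p-1)+L^e(-p))u].
\end{split}
\end{equation}
Second, if $W$ is graded by real $L(0)$-eigenvalues and has lowest weight $h$, then the Zhu algebra acts on $W_h$, with $[u]$ acting as $u_{\mathrm{wt}\,u-1}$ for homogeneous $u$. The submodule $\langle E\rangle$ generated by a subspace $E$ is spanned by the $u_pw$ with $u\in A$, $p\in\Z$, $w\in E$ \cite[Proposition 4.5.6]{LL}. Consequently
\begin{equation}\label{top}
\langle E\rangle\cap W_h=E\quad\text{if $E\subseteq W_h$ is stable under the Zhu algebra.}
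\end{equation}

Finally, the irreducible modules of a symmetric group are the Specht modules $S^\lambda$ \cite{Ja}. If $\lambda$ has at least $r$ rows, then for any $r$ letters $S^\lambda$ has a nonzero vector on which all transpositions of these letters act as $-1$: take the polytabloid of a tableau with these letters in its first column.

\section{Virasoro vectors and pure modules of $\M$}

Fix $n\geq1$ and let $V=L_{\wg}(1,0)^{\otimes(n+1)}$, with factors numbered $0,\dots,n$. For a nonempty set $I$ of indices, let $x^I(p)$, $x\in\g$, be the diagonal action of $\wg$ on the factors in $I$. Write $[m]=\{0,\dots,m\}$. The commutant is
$$M=\M=\{v\in V\mid x^{[n]}(p)v=0\ \text{ for all }x\in\g,\ p\geq0\}.$$
Choose a basis $x_1,x_2,x_3$ of $\g$ consisting of Hermitian matrices and orthonormal for the trace form. Put
$$\kappa^I=\frac1{2(|I|+2)}\sum_{a=1}^3x_a^I(-1)^2\vac,\qquad \omega^I=\sum_{i\in I}\kappa^i-\kappa^I,$$
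where we omit braces in superscripts. Thus $\kappa^I$ is a Sugawara vector, and $\omega=\omega^{[n]}$ is the Virasoro vector of $M$ \cite{FZ}. By the Sugawara relations, the modes of $\omega^I$ commute with $x^J(p)$ if $J\supseteq I$ or $J\cap I=\emptyset$. In particular $\omega^I\in M$, and $\omega^I$ commutes with $\omega-\omega^I=\kappa^I+\sum_{j\notin I}\kappa^j-\kappa^{[n]}$.

We abbreviate $L^{\omega^{ij}}(p)$ to $L^{ij}(p)$. By the Sugawara formula, $L^{ij}(-p)$ is the adjoint of $L^{ij}(p)$ for the positive definite form on $V$. The next two lemmas are known (cf.\ \cite{LS}, \cite{LY}), and we derive them from Theorem \ref{gko}.

\begin{lem}\label{vectors}
(1) $\displaystyle\omega^I=\frac4{|I|+2}\sum_{i,j\in I,\ i<j}\omega^{ij}$.

(2) If $|I|=m$ and $j\notin I$, then $\omega^{I\cup\{j\}}-\omega^I$ generates $L(c_m,0)$. In particular $\omega^{ij}$ generates $L(\frac12,0)$.

(3) $V=V_{\omega^{ij}}[0]\oplus V_{\omega^{ij}}[2]$, and the transposition $(ij)$ of tensor factors acts as $1$ on the first summand and as $-1$ on the second.
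\end{lem}

\begin{proof}
(1) Expanding the squares gives $(|I|+2)\kappa^I=4\sum_{i<j}\kappa^{ij}-3(|I|-2)\sum_i\kappa^i$, with indices in $I$. Substitute this in the definition of $\omega^I$.

(2) The vector is $\kappa^I+\kappa^j-\kappa^{I\cup\{j\}}$. By repeated use of Theorem \ref{gko}, $V$ is a direct sum of modules $U_m(a,b)$ under its modes. So the Virasoro submodule generated by $\vac$ is irreducible.

(3) It suffices to consider
$$L_{\wg}(1,0)^{\otimes2}=U_1(0,0)\otimes L_{\wg}(2,0)\ \oplus\ U_1(0,2)\otimes L_{\wg}(2,2).$$
The transposition commutes with both actions, so it is a sign on each summand. It fixes $\vac$ and is not the identity.
\end{proof}

The vectors $\eta^m=\omega^{[m]}-\omega^{[m-1]}=\kappa^{[m-1]}+\kappa^m-\kappa^{[m]}$, $1\leq m\leq n$, commute with each other and have sum $\omega$. They generate a regular subalgebra $L=\bigotimes_{m=1}^nL(c_m,0)$ of $M$. Since $L$ has only finitely many irreducible modules, \emph{$L(0)$ is semisimple with rational eigenvalues on every $M$-module, and every nonzero $M$-module has a lowest weight}. We put $\eta=\eta^n$. Lemma \ref{select} now applies to every $M$-module, both for $e=\omega^{ij}$ and for $e=\eta$.

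For $\delta=(\delta_0,\dots,\delta_n)\in\{0,1\}^{n+1}$, let $|\delta|=\sum_i\delta_i$ and $\bar\delta=(1-\delta_0,\dots,1-\delta_n)$. The \emph{coset modules} $M^\delta(k)$ are the $M$-modules defined by
$$L_{\wg}(1,\delta_0)\otimes\cdots\otimes L_{\wg}(1,\delta_n)=\bigoplus_{0\leq k\leq n+1,\ k\equiv|\delta|}M^\delta(k)\otimes L_{\wg}(n+1,k).$$
In particular $M=M^{(0,\dots,0)}(0)$.

\begin{defn}
Let $\delta\in\{0,1\}^{n+1}$ with $\delta_n=0$, and let $0\leq k\leq n+1$. An $M$-module has \emph{type} $(\delta,k)$ if it has no $\eta$-label other than $k$ and, for all $i\neq j$, its $\omega^{ij}$-labels are congruent to $\delta_i+\delta_j$.
\end{defn}

Submodules, quotients and direct sums of modules of a given type have that type.

\begin{lem}\label{coset}
Let $0\leq k\leq n+1$ and $k\equiv|\delta|$. Then $M^\delta(k)$ is nonzero, ordinary, and multiplicity free as an $L$-module. It has type $(\delta,k)$ if $\delta_n=0$, and type $(\bar\delta,n+1-k)$ if $\delta_n=1$.
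\end{lem}

\begin{proof}
Applying Theorem \ref{gko} $n$ times, we get
$$M^\delta(k)\cong\bigoplus U_1(k_0,k_1)\otimes U_2(k_1,k_2)\otimes\cdots\otimes U_n(k_{n-1},k_n).$$
The sum is over the sequences with $0\leq k_m\leq m+1$, $k_m\equiv\delta_0+\cdots+\delta_m$ and $k_n=k$. It is finite and nonempty. As the parity of $k_m-k_{m-1}$ is prescribed, the module $U_m(k_{m-1},k_m)$ determines the pair $(k_{m-1},k_m)$. So the summands are inequivalent. The last factor has label $k$ if $\delta_n=0$ and label $n+1-k$ if $\delta_n=1$. Finally, Theorem \ref{gko} for the factors $i$ and $j$ shows that each $\omega^{ij}$-label is $b$ or $2-b$ for some $b\equiv\delta_i+\delta_j$.
\end{proof}

Call a nonzero $M$-module \emph{pure} if it has only one $\eta$-label and, for each pair $i\neq j$, all its $\omega^{ij}$-labels have the same parity. We then call the pair $ij$ \emph{even} or \emph{odd} accordingly.

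\begin{lem}\label{pure}
Every $M$-module $W$ is a direct sum of pure modules.
\end{lem}

\begin{proof}
By Lemma \ref{coset}, the only $\eta$-label of $M$ is $0$ and all its $\omega^{ij}$-labels are even. By Lemma \ref{select},
$$W=\bigoplus_kW_\eta[k]\qquad\text{and}\qquad W=\bigl(W_{\omega^{ij}}[0]+W_{\omega^{ij}}[2]\bigr)\oplus W_{\omega^{ij}}[1]$$
are decompositions into $M$-submodules. Apply them one after another.
\end{proof}

\section{Primary vectors and the Zhu algebra of $\M$}

For an $M$-module $W$, define
$$\Omega(W)=\{w\in W\mid L^{ij}(p)w=0\ \text{ for all }i\neq j,\ p>0\}.$$
This space contains the lowest weight space of $W$. By Lemma \ref{vectors}(1), its vectors are primary for each $\omega^{I\cup\{j\}}-\omega^I$.

Suppose that $W$ is pure. For an even pair $ij$, let $\sigma_{ij}$ be the involution of $W$ which is $1$ on $W_{\omega^{ij}}[0]$ and $-1$ on $W_{\omega^{ij}}[2]$. Since an $\omega^{ij}$-primary vector of label $0$, $1$ or $2$ has $L^{ij}(0)$-eigenvalue $0$, $\frac1{16}$ or $\frac12$, we have
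\begin{equation}\label{zero}
L^{ij}(0)w=\begin{cases}\frac14(1-\sigma_{ij})w&\text{if $ij$ is even},\\[2pt] \frac1{16}w&\text{if $ij$ is odd},\end{cases}\qquad w\in\Omega(W).
\end{equation}

\begin{lem}\label{forbid}
Let $i,j,l,r$ denote distinct indices. No nonzero $w\in\Omega(W)$ satisfies any of the following conditions.

(a) $L^{ij}(0)$, $L^{il}(0)$, $L^{jl}(0)$ all act on $w$ as $\frac1{16}$.

(b) $L^{ij}(0)$, $L^{il}(0)$, $L^{jl}(0)$ all act on $w$ as $\frac12$.

(c) $L^{ij}(0)$, $L^{lr}(0)$ act on $w$ as $\frac12$, and $L^{il}(0)$, $L^{ir}(0)$, $L^{jl}(0)$, $L^{jr}(0)$ act as $\frac1{16}$.
\end{lem}

\begin{proof}
We use Lemma \ref{vectors} to compute the eigenvalue $h$ of $L^e(0)$ on $w$ for a suitable $e$ generating $L(c_m,0)$:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&e&m&h&4(m+2)(m+3)h+1\\ \hline
\text{(a)}&\omega^{ijl}-\omega^{ij}&2&\frac45\cdot\frac3{16}-\frac1{16}=\frac7{80}&8\\
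\text{(b)}&\omega^{ijl}-\omega^{ij}&2&\frac45\cdot\frac32-\frac12=\frac7{10}&57\\
\text{(c)}&\omega^{ijlr}-\omega^{ijl}&3&\frac23\cdot\frac54-\frac45\cdot\frac58=\frac13&41
\end{array}$$
The last column contains no square, contrary to Lemma \ref{square}.
\end{proof}

Let $G_\delta$ be the group of permutations of $[n]$ fixing $\delta$. Then $G_\delta\cong S_s\times S_t$, where $s=|\delta|$ and $t=n+1-s$. Let $\mathcal E_\delta$ be the set of irreducible $G_\delta$-modules $S^\lambda\otimes S^\mu$ such that $\lambda$ and $\mu$ have at most two rows each and do not both have two rows. Then
\begin{equation}\label{count}
|\mathcal E_\delta|=\lfloor s/2\rfloor+1+\lfloor t/2\rfloor=\#\{k\mid 0\leq k\leq n+1,\ k\equiv|\delta|\}.
\end{equation}
For the second equality, count separately the $k$ with $k<s$, $k=s$ and $k>s$.

\begin{lem}\label{group}
Every pure module $W$ has a type $(\delta,k)$. The assignment $(ij)\mapsto\sigma_{ij}$ defines an action of $G_\delta$ on $\Omega(W)$, and all irreducible constituents belong to $\mathcal E_\delta$.
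\end{lem}

\begin{proof}
Let $ij$ be even. Since $0\star_2b=b\star_20=\{b\}$ and $2\star_22=\{0\}$, Lemmas \ref{select} and \ref{vectors}(3) give $\sigma_{ij}Y_W(u,z)\sigma_{ij}=Y_W((ij)u,z)$ for $u\in M$. In particular
$$\sigma_{ij}L^{lr}(p)\sigma_{ij}=L^{l'r'}(p)$$
for every pair $lr$, where the prime denotes the image under $(ij)$. Hence $\sigma_{ij}$ preserves $\Omega(W)$ and maps $W_{\omega^{lr}}[b]$ onto $W_{\omega^{l'r'}}[b]$. So if $lr$ is even, then $l'r'$ is even and
\begin{equation}\label{conj}
\sigma_{ij}\sigma_{lr}\sigma_{ij}=\sigma_{l'r'}.
\end{equation}
It follows that ``$i=j$ or $ij$ is even'' is an equivalence relation on $[n]$. Since $\Omega(W)\neq0$, (\ref{zero}) and Lemma \ref{forbid}(a) show that there are at most two classes. Put $\delta_i=0$ on the class of $n$ and $\delta_i=1$ elsewhere. Then $W$ has type $(\delta,k)$, where $k$ is its $\eta$-label.

The relations $\sigma_{ij}^2=1$ and (\ref{conj}) imply the Coxeter relations of $G_\delta$, so $G_\delta$ acts on $\Omega(W)$. Let $S^\lambda\otimes S^\mu$ be a submodule. If $\lambda$ or $\mu$ has at least three rows, there is a nonzero vector on which $\sigma_{ij}=\sigma_{il}=\sigma_{jl}=-1$ for three indices in one class. If both have two rows, there is one on which $\sigma_{ij}=\sigma_{lr}=-1$, with $i,j$ in one class and $l,r$ in the other. By (\ref{zero}), these are excluded by Lemma \ref{forbid}(b) and (c).
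\end{proof}

We come to the main step.

\begin{prop}\label{key}
Nonzero modules of type $(\delta,k)$ exist if and only if $k\equiv|\delta|$. In that case there are an irreducible $G_\delta$-module $E_{\delta,k}$ and a number $h_{\delta,k}$ such that, for every nonzero module $W$ of type $(\delta,k)$,

(1) $\Omega(W)$ is a direct sum of copies of $E_{\delta,k}$;

(2) the lowest weight of $W$ is $h_{\delta,k}$, and $\Omega(W)$ is the lowest weight space.
\end{prop}

\begin{proof}
Fix $\delta$. For $0\leq k\leq n+1$, let $\mathcal E_{\delta,k}\subseteq\mathcal E_\delta$ consist of the irreducible modules which occur in $\Omega(W)$ for at least one $W$ of type $(\delta,k)$. By Lemma \ref{vectors}(1) and (\ref{zero}), $L^\eta(0)$ acts on $\Omega(W)$ as an element of $\C[G_\delta]$ that depends only on $\delta$. If $h$ is an eigenvalue of this element on $E\in\mathcal E_{\delta,k}$, then $L(c_n,h)$ has label $k$ by Lemma \ref{square}. So $E$ determines $k$; that is, the sets $\mathcal E_{\delta,k}$ are pairwise disjoint.

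By Lemma \ref{coset}, $\mathcal E_{\delta,k}$ is nonempty whenever $k\equiv|\delta|$. By (\ref{count}), each of these sets therefore has exactly one element, and the remaining $\mathcal E_{\delta,k}$ are empty. With Maschke's theorem, this proves the first assertion and (1).

Again by Lemma \ref{vectors}(1) and (\ref{zero}), $L(0)$ acts on $\Omega(W)$ as
$$\frac1{n+3}\Bigl(\frac{st}4+\sum_{i<j,\ \delta_i=\delta_j}\bigl(1-(ij)\bigr)\Bigr).$$
This element is central in $\C[G_\delta]$, so it acts on $E_{\delta,k}$ as a scalar $h_{\delta,k}$. Thus $\Omega(W)\subseteq W_{h_{\delta,k}}$. As $\Omega(W)$ contains the lowest weight space, (2) follows.
\end{proof}

\begin{theorem}\label{gen}
The Zhu algebra $A(\M)$ is generated by the elements $[\omega^{ij}]$.
\end{theorem}

\begin{proof}
Proposition \ref{key}(2) for $W=M$ gives $\Omega(M)=M_0=\C\vac$. Hence
\begin{equation}\label{span}
M_d=\sum_{i<j}\sum_{p>0}L^{ij}(-p)M_{d-p}\qquad(d>0),
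\end{equation}
because the orthogonal complement of the right side in the finite-dimensional space $M_d$ is $\Omega(M)\cap M_d=0$. By (\ref{zhu}), for $p>0$ the class $[L^{ij}(-p)u]$ is a linear combination of $[\omega^{ij}]*[u]$, $[u]*[\omega^{ij}]$ and $[L^{ij}(0)u]$. For $u\in M_{d-p}$, both $u$ and $L^{ij}(0)u$ have weight less than $d$. The theorem follows by induction on $d$.
\end{proof}

\section{Irreducible modules and rationality of $\M$}

It remains to describe the modules of a single type.

\begin{lem}\label{block}
Every module of type $(\delta,k)$ is a direct sum of irreducible modules, and any two irreducible modules of this type are isomorphic.
\end{lem}

\begin{proof}
Let $W\neq0$ have type $(\delta,k)$, and put $h=h_{\delta,k}$. Let $E$ be an irreducible $G_\delta$-submodule of $\Omega(W)=W_h$. By (\ref{zero}) and Theorem \ref{gen}, a subspace of $W_h$ is stable under $A(M)$ if and only if it is stable under $G_\delta$. So $E$ is an irreducible $A(M)$-module, and $\langle E\rangle\cap W_h=E$ by (\ref{top}). A nonzero submodule of $\langle E\rangle$ has lowest weight $h$ by Proposition \ref{key}(2). It therefore meets $E$ nontrivially, and so contains $E$. Thus $\langle E\rangle$ is irreducible.

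The quotient of $W$ by the sum of all the $\langle E\rangle$ has type $(\delta,k)$ and has no nonzero vector of weight $h$. It is zero by Proposition \ref{key}(2). So $W$ is a sum, and hence a direct sum, of irreducible modules.

Now let $W$ and $W'$ be irreducible of type $(\delta,k)$. By Proposition \ref{key}(1), $E_{\delta,k}$ embeds in both $\Omega(W)$ and $\Omega(W')$. By the first paragraph, its diagonal image generates an irreducible submodule of $W\oplus W'$. Both projections of this submodule are nonzero, so $W\cong W'$.
\end{proof}

\begin{theorem}\label{class}
Let $n\geq1$. The coset modules $M^\delta(k)$, with $\delta\in\{0,1\}^{n+1}$, $0\leq k\leq n+1$ and $k\equiv|\delta|$, are irreducible, and every irreducible $\M$-module is isomorphic to one of them. We have $M^\delta(k)\cong M^{\bar\delta}(n+1-k)$, and there are no other isomorphisms between distinct members of the list. In particular, the number of irreducible $\M$-modules up to isomorphism is $2^{n-1}(n+2)$.
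\end{theorem}

\begin{proof}
By Lemmas \ref{coset} and \ref{block}, $M^\delta(k)$ is a nonzero direct sum of copies of one irreducible module. It is multiplicity free over $L$, so there is only one copy.

Conversely, an irreducible module is pure by Lemma \ref{pure}. By Lemma \ref{group} and Proposition \ref{key}, it has a type $(\delta,k)$ with $k\equiv|\delta|$. By Lemma \ref{block} it is isomorphic to $M^\delta(k)$.

A nonzero module has at most one type. So two coset modules are isomorphic exactly when their types agree, and these types are given in Lemma \ref{coset}. For each of the $n+2$ values of $k$ there are $2^{n-1}$ vectors $\delta$ with $\delta_n=0$ and $|\delta|\equiv k$.
\end{proof}

\begin{remark}
The modules with $\delta_n=0$ form a set of representatives for every $n$. When $n$ is even, $k$ and $n+1-k$ have opposite parity, so the modules with $k$ even form another. These are the lists given in \cite[Theorem 4.16]{JL1} for $n$ odd and $n$ even respectively; there the coordinate $\delta_n$, which is determined by $k\equiv|\delta|$, is left out of the notation. Note also that (\ref{span}) contains both the theorem of \cite{LS} that the $\omega^{ij}$ generate $\M$ and the spanning set of \cite[Lemma 3.5]{JL1}.
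\end{remark}

\begin{theorem}\label{rat}
For every $n\geq1$, the vertex operator algebra $\M$ is simple and regular. In particular it is rational.
\end{theorem}

\begin{proof}
By Lemmas \ref{pure}, \ref{group} and \ref{block}, every module is a direct sum of irreducible modules. These are ordinary by Theorem \ref{class} and Lemma \ref{coset}. Simplicity is the irreducibility of $M^{(0,\dots,0)}(0)$.
\end{proof}

\end{document}
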